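\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Compact G-K\"ahler-like Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a compact complex manifold carries a Hermitian metric whose Riemannian curvature has the K\"ahler symmetries, and a second one whose Chern curvature has them. We prove that both metrics are K\"ahler. Yang and Zheng proved this when the two metrics coincide, and the extension completes the proof of a conjecture of Zhao and Zheng. We also determine the universal covers of all compact Hermitian manifolds of the first kind. Each is the Riemannian product of a K\"ahler manifold with flat and hyperk\"ahler factors, whose complex structures vary holomorphically over the K\"ahler factor.
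\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hermitian metric $g$ on a complex manifold $(M^n,J)$ has a Riemannian curvature tensor $R$ and a Chern curvature tensor $R^h$. For a K\"ahler metric the two agree, and they enjoy symmetries that neither has in general. Building on work of Gray \cite{Gray}, Yang and Zheng \cite{YZ} studied the metrics for which one of the two tensors keeps these symmetries.

\begin{definition}
The metric $g$ is {\em Chern K\"ahler-like} (called K\"ahler-like in \cite{YZ}) if $R^h_{X\ov YZ\ov W}=R^h_{Z\ov YX\ov W}$ for all vectors $X,Y,Z,W$ of type $(1,0)$. It is {\em G-K\"ahler-like} if every curvature operator $R(x,y)$ commutes with $J$.
\end{definition}

All manifolds below are connected. In each dimension $n\geq 3$, both classes contain compact non-K\"ahler examples. By \cite[Theorem 1.2]{YZ}, a metric belonging to both classes is K\"ahler if $M$ is compact or $n\leq 3$. Zhao and Zheng \cite[Theorem 5]{ZZ} later removed these restrictions. Both results concern a single metric. Our first theorem shows that on a compact manifold the two conditions may be imposed on unrelated metrics.

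\begin{theorem}\label{two}
If a compact complex manifold carries a G-K\"ahler-like metric $g$ and a Chern K\"ahler-like metric $g'$, then both $g$ and $g'$ are K\"ahler.
\end{theorem}

This is the missing case of a conjecture in \cite{ZZ}. The Levi-Civita connection $\nabla$, the Chern connection $\nabla^h$ and the Bismut connection $\nabla^b$ span an affine plane of {\em canonical connections}. Such a connection is called K\"ahler-like if its curvature satisfies the first Bianchi identity and is $J$-invariant in each pair of arguments. The plane contains the points
\[
\nabla'=\nabla^h+\nabla^b-\nabla,\qquad \nabla^+=2\nabla-\nabla^b,\qquad \nabla^-=2\nabla'-\nabla^b .
\]
Within each of the sets $\{\nabla,\nabla'\}$ and $\{\nabla^b,\nabla^+,\nabla^-\}$, the K\"ahler-like conditions are equivalent to one another \cite{ZZ}. A pair of points contained in one of these two sets is called {\em exceptional}.

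\begin{corollary}[Conjecture 3 of \cite{ZZ}]\label{conj}
Fix two distinct points of the plane of canonical connections that do not form an exceptional pair. Suppose that a compact complex manifold $M$ has a Hermitian metric for which the first connection is K\"ahler-like, and a Hermitian metric for which the second is K\"ahler-like. Then $M$ admits a K\"ahler metric.
\end{corollary}

Our second theorem describes the compact manifolds that satisfy the G-K\"ahler-like condition alone. The models are the following.

\medskip
\noindent{\bf Example (Twisted products).} Let $F={\mathbb R}^{2k}\times F_1\times\cdots\times F_l$, where the $F_i$ are compact, simply connected, irreducible hyperk\"ahler manifolds. The parallel orthogonal complex structures on $F$ form the complex manifold
\[
{\mathcal Z}(F)=O(2k)/U(k)\times({\mathbb P}^1)^l,
\]
whose complex structure at a point $I$ is $\dot I\mapsto I\dot I$. Let $(B,J_B)$ be a complete, simply connected K\"ahler manifold, and let $f:B\to{\mathcal Z}(F)$ be holomorphic. We write $B\times_fF$ for the Riemannian product $B\times F$ with the complex structure $J_{(b,y)}=J_B\oplus f(b)$. It is K\"ahler exactly when $f$ is constant.

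\medskip
The construction is not new. Its special cases include the universal covers of the Calabi threefolds \cite{Calabi,Gray} and of the flat tori in \cite{BSV,KYZ,WYZ}, and the pull-backs of twistor families in \cite{Fei,LZ}. What we prove is that nothing else occurs.

\begin{theorem}\label{split}
A compact Hermitian manifold is G-K\"ahler-like if and only if its universal cover is holomorphically isometric to a twisted product $B\times_fF$.
\end{theorem}

In particular, a compact G-K\"ahler-like metric is K\"ahler if it is locally irreducible, or if its Ricci tensor is nondegenerate at one point. The closest earlier results treat the case $R=0$, which was classified by Khan, Yang and Zheng \cite{KYZ} for $n=3$ and by Wang, Yau and Zheng \cite{WYZ} for all $n$. They also identify a finite cover of $M$, whereas Theorem \ref{split} does not list the possible deck groups. The proof in \cite{WYZ} uses the global twistor map of a flat torus and the rationality of its fibers, neither of which is available here.

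Yang and Zheng also asked for the compact G-K\"ahler-like threefolds, and especially for non-K\"ahler ones with trivial canonical bundle and finite fundamental group. The latter do not exist.

\begin{corollary}\label{three}
Let $(M^3,g)$ be compact, G-K\"ahler-like and not K\"ahler. Then its universal cover is $B\times_fF$, where $B$ is a Riemann surface, $F$ is ${\mathbb R}^4$ or a Ricci-flat K3 surface, and $f:B\to{\mathbb P}^1$ is nonconstant. If $\pi_1(M)$ is finite, then $c_1(M)\neq0$ in $H^2(M,{\mathbb R})$.
\end{corollary}

Neither theorem holds without compactness, as is shown by the non-K\"ahler G-K\"ahler-like metric on ${\mathbb C}\times{\mathbb H}$ in \cite[\S 3]{YZ}.

In Section 2 we derive an integral formula and use it to show that the torsion of a compact G-K\"ahler-like manifold is two-step nilpotent. Theorem \ref{two} and Corollary \ref{conj} are proved in Section 3. Section 4 contains Liouville theorems along a foliation defined by the torsion. These are used in Section 5 to prove Theorem \ref{split} and Corollary \ref{three}.

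\section{The structure equations of G-K\"ahler-like manifolds}

Let $(M^n,g)$ be G-K\"ahler-like, with K\"ahler form $\omega$ and volume form $d\mu$. We extend the metric $\la\,,\ra$ bilinearly over ${\mathbb C}$. The letters $X,Y,Z$ denote vectors of type $(1,0)$, the letters $x,y$ denote arbitrary vectors, and $\{e_i\}$ is a local unitary frame. With $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$, the symmetries of $R$ give
\begin{equation}\label{sym}
R(X,Y)=0,\qquad R(X,\ov Y)Z=R(Z,\ov Y)X .
\end{equation}
For every skew-symmetric endomorphism $s$ they also give
\begin{equation}\label{pair}
\la \{R(sx,y)+R(x,sy)\}Z,\ov Y\ra=\la [R(Z,\ov Y),s]x,y\ra .
\end{equation}

Let $D$ be the type-preserving part of $\nabla$. It is a metric connection with $DJ=0$, and we write $D=D'+D''$ according to the type of the direction. By \cite[Lemmas 1 and 2]{YZ},
\[
\nabla_X=D_X+S_X,\qquad \nabla_{\ov X}=D_{\ov X}+\ov S_X ,
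\]
where $S_X$ is skew-symmetric, kills $T^{1,0}$ and maps $T^{0,1}$ to $T^{1,0}$, and $\ov S_X$ is its conjugate. We regard $S$ as a $(1,0)$-form with values in $\Lambda^2T^{1,0}$; it is the form $\theta_2$ of \cite{YZ}. Put $S_k=S_{e_k}$ and $S_k^{ij}=\la S_k\ov e_i,\ov e_j\ra$. The tensor $T$ defined by
\[
\la T(X,Y),\ov Z\ra=\la\ov S_ZX,Y\ra
\]
is half the Chern torsion. Thus $g$ is K\"ahler if and only if $S=0$, and balanced if and only if $\sum_iS_i^{ij}=0$ for all $j$. As $\nabla$ is torsion-free,
\begin{equation}\label{br}
[X,Y]=D_XY-D_YX,\qquad [X,\ov Y]=D_X\ov Y-D_{\ov Y}X+S_X\ov Y-\ov S_YX .
\end{equation}

\begin{lemma}\label{local}
The covariant exterior derivative $d^DS$ vanishes. With $R^D$ the curvature of $D$, we have
\begin{gather}
(D_XS)_Y=(D_YS)_X,\qquad (D_{\ov Y}S)_X=-S_{S_X\ov Y},\label{dS}\\
R^D(X,Y)=0,\qquad R^D(X,\ov Y)=R(X,\ov Y)-[S_X,\ov S_Y],\label{RD}\\
[R(X,\ov Y),S_Z]=[R(Z,\ov Y),S_X],\label{RS}\\
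(D_ZR)(X,\ov Y)-(D_XR)(Z,\ov Y)=R(\ov S_YZ,X)+R(Z,\ov S_YX).\label{dR}
\end{gather}
\end{lemma}

\begin{proof}
Write $\nabla=D+A$, so that $R(x,y)=R^D(x,y)+[A_x,A_y]+d^DA(x,y)$. The last term anticommutes with $J$ and the others commute with $J$. Hence $d^DS=0$, and \eqref{RD} follows from \eqref{sym} and $S_XS_Y=0$. Expanding $d^DS=0$ by means of \eqref{br} gives \eqref{dS}.

The identity $d^Dd^DS=0$ says that $[R^D(X,\ov Y),S_Z]$ is symmetric in $X$ and $Z$. So is $[[S_X,\ov S_Y],S_Z]=S_X\ov S_YS_Z+S_Z\ov S_YS_X$, and this proves \eqref{RS}. Finally, the part of the second Bianchi identity that commutes with $J$ reads $d^DR=0$. Evaluating it on $(Z,X,\ov Y)$ with \eqref{br} gives \eqref{dR}.
\end{proof}

It follows that the nonnegative $(1,1)$-form
\[
\sigma=\ii\sum_{i,j}S^{ij}\wedge\ov{S^{ij}},\qquad \sigma(X,\ov X)=\ii\,|S_X|^2,
\]
is closed, as is already contained in \cite[Lemma 3]{YZ}. {\em From now on $M$ is compact.} Then $g$ is balanced by \cite[Theorem 1.3]{YZ}.

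\begin{lemma}\label{integral}
For every $(1,1)$-form $\beta$ on $M$,
\[
\int_M\sum_{i,j,k}S_k^{ij}\,d\beta(e_i,e_j,\ov e_k)\,d\mu
=2\int_M\sum_{i,k}\beta\big(S_k\ov e_i,\ov{S_k\ov e_i}\big)\,d\mu .
\]
\end{lemma}

\begin{proof}
Skew-symmetrizing $\nabla\beta$ gives
\begin{equation}\label{dbeta}
d\beta(X,Y,\ov Z)=(D_X\beta)(Y,\ov Z)-(D_Y\beta)(X,\ov Z)+\beta(Y,\ov S_ZX)-\beta(X,\ov S_ZY).
\end{equation}
So the two integrands differ by $2\sum S_k^{ij}\beta_{j\ov k,i}$, where the comma denotes differentiation by $D$. Consider the vector field $W=\sum S_k^{ij}\beta_{j\ov k}\,e_i$. Its Riemannian divergence is $\sum W^i_{\ ,i}+\sum W^j\ov{S_i^{ji}}$, and the second sum vanishes because $g$ is balanced. By \eqref{dS} we also have $\sum_iS^{ij}_{k,i}=\sum_iS^{ij}_{i,k}=0$. Hence $\operatorname{div}W=\sum S_k^{ij}\beta_{j\ov k,i}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{nil}
We have $S_{S_X\ov Y}=0$ for all $X,Y$. Consequently $D''S=0$ and $D'T=0$.
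\end{lemma}

\begin{proof}
Take $\beta=\sigma$ in Lemma \ref{integral}. Since $d\sigma=0$, the integral of $\sum_{i,k}|S_{S_k\ov e_i}|^2$ is zero. The remaining assertions follow from \eqref{dS} and conjugation.
\end{proof}

Equivalently, $T(T(X,Y),Z)=0$. For flat $g$ this identity appears in \cite{KYZ,WYZ}.

In the rest of this section we assume $S\not\equiv0$. At each point define
\[
K=\{X:S_X=0\},\qquad H=K^\perp\subset T^{1,0},\qquad N=\{S_X: X\in T^{1,0}\},\qquad V=\operatorname{span}\{S_X\ov Y\}.
\]
Then $H$ is the image of $T$, and $N\subset\Lambda^2V$. Lemma \ref{nil} says that $V\subset K$.

By \eqref{RD} we have $(D'')^2=0$. So $D''$ defines holomorphic structures on $T^{1,0}$ and $T^{0,1}$ by the Koszul--Malgrange theorem \cite{KM}, and $S$ is holomorphic for them. Let $r$ be the maximal dimension of $N$, and let $U$ be the set where it is attained. Let $U_0\subset U$ be the set where the dimension of $V$ is maximal as well. Both sets are complements of proper analytic subsets, so they are open and dense. Over $U_0$, the subbundles $K$ and $V$ are $D''$-invariant. Define a function $p$ by
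\[
\sigma^r\wedge\omega^{n-r}=p\,d\mu .
\]
Up to a positive constant, $p$ is the squared norm of the holomorphic section $\Lambda^rS$. Therefore
\begin{equation}\label{p}
U=\{p>0\},\qquad |dp|^2\leq Cp,\qquad \log p\in L^2(M).
\end{equation}

\begin{lemma}\label{fol}
Over $U$, the bundle $K\oplus\ov K$ is tangent to a foliation by complex submanifolds, and $\nabla=D$ along the leaves. Moreover:

{\rm (a)} For $Z\in K$ and any $Y$, the operator $R(Z,\ov Y)$ commutes with $N$. The bundle $N$ is parallel and flat along the leaves, and $D_x(S_Y)=S_{[x,Y]}$ for sections $x$ of $K\oplus\ov K$.

{\rm (b)} Over $U_0$, the bundle $V$ is parallel along $K\oplus\ov K$, while $K$ and $H$ are parallel along $V\oplus\ov V$.

{\rm (c)} $\sigma^r\wedge d\omega=0$ on $M$.
\end{lemma}

\begin{proof}
The bundle $K\oplus\ov K$ is the kernel of the closed form $\sigma$, so it is involutive. The first assertion of (a) is \eqref{RS}. The formula in (a) is $d^DS(x,Y)=0$, and it shows that $N$ is parallel along the leaves. Flatness follows because $R^D=R$ on vectors tangent to the leaves.

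Since $N$ is parallel along the leaves, so is $V$. For sections $v$ of $V$ and $Z$ of $K$ we get $D_vZ=D_Zv+[v,Z]\in K$, and $D_{\ov v}Z\in K$ because $K$ is $D''$-invariant. This proves (b).

By \eqref{dbeta}, $d\omega(X,Y,\ov Z)=0$ for $Z\in K$, so $d\omega$ restricts to zero on the leaves. The form $\sigma^r$ vanishes outside $U$, and on $U$ it is a form of top degree on the normal bundle of the foliation. This proves (c).
\end{proof}

\section{The proofs of Theorem \ref{two} and Corollary \ref{conj}}

The proof of \cite[Theorem 3.1]{YZ} tests a Chern K\"ahler-like metric against a positive $(n-2,n-2)$-form. We do the same with a degenerate form supplied by Lemma \ref{fol}, and then apply Lemma \ref{integral}.

\begin{proof}[\textbf{Proof of Theorem \ref{two}}]
We may assume $n\geq2$. Let $\omega'$ be the K\"ahler form of $g'$. Let $\{\varphi_k\}$ be a local unitary coframe of $g'$, with Chern torsion $(2,0)$-forms $\tau_k$. As $g'$ is Chern K\"ahler-like, \cite[Lemma 5 and (20)]{YZ} give
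\begin{equation}\label{ckl}
\partial\omega'=\ii\sum_k\tau_k\wedge\ov\varphi_k,\qquad
\ii\,\partial\ov\partial\omega'=\sum_k\tau_k\wedge\ov\tau_k .
\end{equation}

Suppose that $g$ is not K\"ahler. A nonzero skew-symmetric matrix has rank at least two, so $n-r=\dim K\geq\dim V\geq2$ on $U$. By Lemma \ref{fol}(c), the smooth form $\sigma^r\wedge\omega^{n-r-2}$ is closed. Stokes' theorem gives
\[
0=\int_M\ii\,\partial\ov\partial\omega'\wedge\sigma^r\wedge\omega^{n-r-2}
=c\int_U\sum_k\big|\tau_k|_{K}\big|_g^2\;p\,d\mu
\]
with a constant $c>0$. Hence each $\tau_k$ vanishes on $K\times K$ over $U$. By \eqref{ckl}, $d\omega'(v,v',\ov Z)=0$ there for all $v,v'\in V$ and all $Z$.

Now take $\beta=\omega'$ in Lemma \ref{integral}. Since $S_k\in\Lambda^2V$, the integrand on the left vanishes on the dense set $U$. Thus
\[
\int_M\sum_{i,k}|S_k\ov e_i|^2_{g'}\,d\mu=0 ,
\]
which contradicts $S\not\equiv0$. So $g$ is K\"ahler. Integrating the second formula in \eqref{ckl} against the closed form $\omega^{n-2}$ now gives $\tau_k=0$ for all $k$. So $g'$ is K\"ahler too.
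\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{conj}}]
Assume that $M$ has no K\"ahler metric. On a compact non-K\"ahler Hermitian manifold, a K\"ahler-like canonical connection must belong to one of the sets
\[
\{\nabla^h\},\qquad\{\nabla,\nabla'\},\qquad\{\nabla^b,\nabla^+,\nabla^-\}.
\]
This is due to Lafuente and Stanfield \cite[Theorem 3.1]{LS} on the line through $\nabla^h$ and $\nabla^b$, and to Zhao and Zheng \cite[Theorem 4]{ZZ} off that line. By hypothesis, our two connections lie in different sets.

Metrics corresponding to the first two sets are balanced \cite[Theorem 1.3]{YZ}. A compact complex manifold with a non-K\"ahler metric whose Bismut connection is K\"ahler-like has no balanced metric \cite[Theorem 6]{ZZ2}. So, as observed in \cite{ZZ}, the third set cannot occur. Then $M$ has both a Chern K\"ahler-like metric and a G-K\"ahler-like metric, and Theorem \ref{two} gives a contradiction.
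\end{proof}

\section{Liouville theorems along the torsion foliation}

Let $(M^n,g)$ be compact and G-K\"ahler-like, with $S\not\equiv0$. The letters $v,v'$ denote vectors in $V$ or local sections of $V$. Computations are made on $U_0$, and the resulting identities extend by continuity. We write $D^2_{x,y}=D_xD_y-D_{D_xy}$.

Take a local unitary frame $\{s_a\}$ of $N$, and list the vectors $s_a\ov e_i$ as $v_\alpha$. They span $V$. The tensor
\[
P=\sum_\alpha v_\alpha\otimes\ov v_\alpha
\]
does not depend on the frames. It is smooth and bounded on $U$, and it is parallel along $K\oplus\ov K$ by Lemma \ref{fol}(a). For a tensor field $\Phi$ put
\[
\Phi_\alpha=D_{v_\alpha}\Phi,\qquad \Phi_{\ov\alpha}=D_{\ov v_\alpha}\Phi,\qquad
L\Phi=\sum_\alpha D^2_{\ov v_\alpha,v_\alpha}\Phi,\qquad \rho=\sum_\alpha R(v_\alpha,\ov v_\alpha).
\]
On $K\oplus\ov K$ the torsion of $D$ vanishes and $R^D=R$. Hence
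\begin{equation}\label{comm}
\sum_\alpha D^2_{v_\alpha,\ov v_\alpha}\Phi=L\Phi+\rho\cdot\Phi .
\end{equation}

We note that
\begin{equation}\label{rhoK}
\rho=0\quad\mbox{on }K\oplus\ov K .
\end{equation}
Indeed, let $Z\in K$ and $s=s_a$. The right side of \eqref{pair} is zero by Lemma \ref{fol}(a). Put $x=\ov e_i$ and $y=\ov se_i$, and sum over $i$. Since $s$ is skew-symmetric, $\sum_i R(\ov e_i,s\ov se_i)=\sum_iR(s\ov e_i,\ov se_i)$. Summing over $a$ therefore gives $2\la\rho Z,\ov Y\ra=0$. As $\ov\rho=-\rho$, this proves \eqref{rhoK}.

The next lemma adapts the cut-off argument of Yau's $L^2$ Liouville theorem \cite{Yau} to the measure $p\,d\mu$.

\begin{lemma}\label{scalar}
Let $h$ be a smooth function on $U$ with $0\leq h\leq C(1+|\log p|)$ and $Lh\geq0$. Then all $h_\alpha$ vanish, and $Lh=0$.
\end{lemma}

\begin{proof}
For a section $W$ of $K$ with compact support in $U$, let $\operatorname{div}_KW$ be its divergence along the leaves. Since $\sigma$ is closed,
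\[
d(\sigma^r\wedge\iota_W\omega^{n-r})=(\operatorname{div}_KW)\,p\,d\mu .
\]
Take $W=\phi\sum_\alpha h_{\ov\alpha}v_\alpha$ with $\phi\in C_c^\infty(U)$. As $P$ is parallel along the leaves, we obtain
\begin{equation}\label{parts}
\int_U\Big(\phi\,Lh+\sum_\alpha\phi_\alpha h_{\ov\alpha}\Big)\,p\,d\mu=0 .
\end{equation}

Let $\chi=\chi_0(p/\epsilon)$, where $\chi_0:{\mathbb R}\to[0,1]$ is smooth, equal to $0$ on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. By \eqref{p}, the function $p\,|d\chi|^2$ is bounded independently of $\epsilon$. With $\phi=\chi^2h$, formula \eqref{parts} and the Cauchy--Schwarz inequality give
\[
\int_U\chi^2\sum_\alpha|h_\alpha|^2\,p\,d\mu\leq4\int_Uh^2\sum_\alpha|\chi_\alpha|^2\,p\,d\mu
\leq C'\int_{\{0<p\leq2\epsilon\}}(1+|\log p|)^2\,d\mu .
\]
The right side tends to $0$ with $\epsilon$, by \eqref{p}. So $h_\alpha=0$, and then $Lh=0$ by \eqref{parts}.
\end{proof}

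\begin{lemma}\label{tensor}
Let $\Phi$ be a smooth tensor field on $U$ such that $D^2_{v',v}\Phi=0$ for all $v,v'\in V$, and $\sum_\alpha|\Phi_\alpha|^2\leq Cp^{-m}$ for some $m\geq0$. Assume either that $\rho=0$, or that $\Phi$ is a section of a tensor product of copies of $K$ and $\ov K$. Then $L\Phi=0$.
\end{lemma}

\begin{proof}
Put $\Xi=\sum_\alpha\ov v_\alpha\otimes\Phi_\alpha$, a smooth tensor field on $U$. Since $P$ is parallel along $V$, we have $D_v\Xi=0$ for all $v\in V$. As $V$ is parallel along $\ov V$, it follows that $L\Xi=0$. In both cases $\rho\cdot\Xi=0$; in the second case this uses Lemma \ref{fol}(b) and \eqref{rhoK}. So \eqref{comm} gives $L|\Xi|^2=\sum_\alpha|\Xi_{\ov\alpha}|^2$. Together with $\big|(|\Xi|^2)_\alpha\big|\leq|\Xi|\,|\Xi_{\ov\alpha}|$, this yields
\[
L\log(1+|\Xi|^2)\geq\frac{\sum_\alpha|\Xi_{\ov\alpha}|^2}{(1+|\Xi|^2)^2}.
\]
Lemma \ref{scalar} applies to $\log(1+|\Xi|^2)$, and shows that
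\[
0=D_{\ov v}\Xi=\sum_\alpha\ov v_\alpha\otimes D^2_{\ov v,v_\alpha}\Phi .
\]
Since $P$ is positive definite on $V$, we get $D^2_{\ov v,v'}\Phi=0$ for all $v,v'\in V$.
\end{proof}

Call a smooth tensor field $\Phi$ on $M$ {\em $V$-parallel} if $D_v\Phi=D_{\ov v}\Phi=0$ for all $v\in V$. This property is preserved by conjugation. The computation in the next proof is a form of the Riccati equation for the splitting tensor of a totally geodesic foliation; compare \cite{Ferus}.

\begin{lemma}\label{Spar}
The tensors $S$ and $T$ are $V$-parallel, and $\rho=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{fol}(a), we may choose the unitary frame $\{s_a\}$ of $N$ to be parallel along the leaves. Let $Y_a$ be the section of $H$ with $S_{Y_a}=s_a$, and put $u_{a\ov b}=\la Y_a,\ov Y_b\ra$. This matrix represents a Hermitian form $u$ on $N$. Extended by zero on $N^\perp$, it is a smooth tensor field on $U$ with values in a tensor product of copies of $K$ and $\ov K$.

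The inverse $G=u^{-1}$ on $N$ is the restriction of the smooth tensor $SS^*$, where $S$ is viewed as a map $T^{1,0}\to\Lambda^2T^{1,0}$. The eigenvalues of $G$ are bounded, and their product is a constant multiple of $p$. Hence $|u|\leq Cp^{-1}$ and $|u_\alpha|=|uG_\alpha u|\leq Cp^{-2}$.

Since $D''S=0$, we have $S_{D_{\ov v}Y_a}=D_{\ov v}s_a=0$. Thus $D_{\ov v}Y_a\in K\cap H=0$, and therefore
\begin{equation}\label{du}
v(u_{a\ov b})=\la D_vY_a,\ov Y_b\ra,\qquad D^2_{v',v}u_{a\ov b}=\la D^2_{v',v}Y_a,\ov Y_b\ra .
\end{equation}
Lemma \ref{fol}(a) shows that $[v,Y_a]\in K$, so $D_vY_a\equiv D_{Y_a}v$ modulo $K$ for every section $v$ of $V$. Using Lemma \ref{fol}(b) and $R^D(v',Y_a)=0$, we find that, modulo $K$,
\[
D_{v'}D_vY_a\equiv D_{v'}D_{Y_a}v=D_{Y_a}D_{v'}v+D_{[v',Y_a]}v\equiv D_{Y_a}(D_{v'}v)\equiv D_{D_{v'}v}Y_a .
\]
So $D^2_{v',v}u=0$, and Lemma \ref{tensor} gives $Lu=0$. Consequently
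\[
L\tr G=\sum_\alpha\tr\big(Gu_\alpha Gu_{\ov\alpha}G+Gu_{\ov\alpha}Gu_\alpha G\big)\geq0 .
\]
Here $u_{\ov\alpha}$ is the adjoint of $u_\alpha$, so equality holds only where all $u_\alpha$ vanish. As $\tr G=|S|^2$ is bounded, Lemma \ref{scalar} forces $u_\alpha=0$. By \eqref{du}, $D_vY_a\in K\cap H=0$.

It follows that $(D_vS)_{Y_a}=D_vs_a-S_{D_vY_a}=0$. For a section $Z$ of $K$ we have $(D_vS)_Z=-S_{D_vZ}=0$. Together with $D''S=0$, this shows that $S$ is $V$-parallel, and hence so is $T$.

Finally, $Y_a$ is parallel along the involutive distribution $V\oplus\ov V$, so $R(v,\ov v')Y_a=0$. Thus $\rho H=0$, and $\rho=0$ by \eqref{rhoK}.
\end{proof}

Call a smooth tensor-valued $(1,0)$-form $\Psi$ on $M$ {\em admissible} if
\[
(D_X\Psi)(Y)=(D_Y\Psi)(X)\quad\mbox{for all }X,Y,\qquad\mbox{and}\qquad\Psi(V)=0 .
\]
By \eqref{dS} and Lemma \ref{nil}, the form $S$ is admissible.

\begin{lemma}\label{adm}
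Every admissible form is $V$-parallel. If $\Phi$ is $V$-parallel, then $D'\Phi$ is admissible, and $R(v,\ov Y)\cdot\Phi=0$ for all $v\in V$ and all $Y$.
\end{lemma}

\begin{proof}
An admissible form satisfies
\begin{equation}\label{dPsi}
(D_v\Psi)(X)=(D_X\Psi)(v)=-\Psi(D_Xv).
\end{equation}
For $\Psi=S$, this formula and Lemma \ref{Spar} show that $D_Xv\in K$ for every $X$. If $X\in K$, then $D_Xv\in V$, so $(D_v\Psi)(X)=0$. Differentiating \eqref{dPsi} and using $R^D(v',X)=0$, we get
\begin{align*}
(D^2_{v',v}\Psi)(X)&=-(D_{v'}\Psi)(D_Xv)-\Psi\big(D_{v'}D_Xv-D_XD_{v'}v-D_{D_{v'}X}v\big)\\
&=-(D_{v'}\Psi)(D_Xv)+\Psi\big(D_{D_Xv'}v\big).
\end{align*}
Both terms vanish, because $D_Xv$ and $D_Xv'$ lie in $K$. Since $\rho=0$, Lemma \ref{tensor} gives $L\Psi=0$. By \eqref{comm},
\[
L|\Psi|^2=\sum_\alpha\big(|\Psi_\alpha|^2+|\Psi_{\ov\alpha}|^2\big).
\]
The function $|\Psi|^2$ is bounded, so $\Psi$ is $V$-parallel by Lemma \ref{scalar}.

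Now let $\Phi$ be $V$-parallel. By \eqref{br} and \eqref{RD}, $D^2_{X,Y}\Phi$ is symmetric in $X$ and $Y$. So $D'\Phi$ is admissible, hence $V$-parallel. Applying this to $\ov\Phi$ shows that $D''\Phi$ is $V$-parallel too. As $S_v=0$, formulas \eqref{br} and \eqref{RD} give
\[
R(v,\ov Y)\cdot\Phi=D^2_{v,\ov Y}\Phi-D_{\ov Y}(D_v\Phi)+D_{D_{\ov Y}v+\ov S_Yv}\Phi .
\]
The first two terms vanish. So does the third, since $D_{\ov Y}v\in V$ and $\ov S_Yv\in\ov V$.
\end{proof}

\begin{lemma}\label{curv}
We have $R(v,\ov Y)H=0$ for all $v\in V$ and all $Y$. Every $R(x,y)$ commutes with every $S_X$, and $(D_ZR)(X,\ov Y)$ is symmetric in $X$ and $Z$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Spar} and \ref{adm}, the operator $R(v,\ov Y)$ annihilates the tensors $S$ and $T$. The first fact and Lemma \ref{fol}(a) give
\[
S_{R(v,\ov Y)Z}=[R(v,\ov Y),S_Z]=0,
\]
so $R(v,\ov Y)$ maps $T^{1,0}$ into $K$. The second fact shows that $R(v,\ov Y)$ preserves the image $H$ of $T$. Hence $R(v,\ov Y)H=0$.

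If $Z\in H$, then $R(Z,\ov Y)V=0$ by \eqref{sym}, so $R(Z,\ov Y)$ commutes with $N\subset\Lambda^2V$. For $Z\in K$ the same conclusion is Lemma \ref{fol}(a). Thus $R$ commutes with every $S_X$, and by conjugation with every $\ov S_X$. By \eqref{pair}, the right side of \eqref{dR} is therefore zero.
\end{proof}

\section{The proofs of Theorem \ref{split} and Corollary \ref{three}}

The bundle $V$ need not be parallel. We enlarge it by repeated differentiation and show that the result still lies in $K$.

\begin{lemma}\label{par}
Let $(M^n,g)$ be compact and G-K\"ahler-like, with $S\not\equiv0$. There is a $D$-parallel subbundle $E\subset T^{1,0}$ such that $V\subset E\subset K$ at every point of $M$.
\end{lemma}

\begin{proof}
Let ${\mathcal N}_k$ be the sheaf of $C^\infty$-modules generated by the bivector fields $D_{X_1}\cdots D_{X_j}(S_{X_0})$ with $0\leq j\leq k$. Let ${\mathcal V}_k$ be generated by the vector fields $s\ov Y$ with $s\in{\mathcal N}_k$. These modules are finitely generated over any coordinate ball, and ${\mathcal V}_{k+1}$ is generated by ${\mathcal V}_k$ and the fields $D_Xw$ with $w\in{\mathcal V}_k$.

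\medskip
{\bf Claim 1:} {\em Every admissible form annihilates every ${\mathcal V}_k$.}

This is clear for $k=0$. Assume it for $k$, and let $\Psi$ be admissible and $w\in{\mathcal V}_k$. By Lemma \ref{adm}, $D'\Psi$ is admissible as a $(1,0)$-form in the direction of differentiation. So $D_w\Psi=0$ by the induction hypothesis, and
\[
\Psi(D_Xw)=-(D_X\Psi)(w)=-(D_w\Psi)(X)=0 .
\]
This proves Claim 1.

We apply it to $S$, and to the form $\Psi$ given by
\[
\Psi(X):(\ov Y,Z_1,Z_2)\longmapsto R(X,\ov Y)\,T(Z_1,Z_2).
\]
The latter is admissible by Lemma \ref{curv}, because $D'T=0$. Using \eqref{sym}, we obtain
\begin{equation}\label{w}
S_w=0,\qquad R(Z,\ov Y)w=0\qquad\mbox{for all }w\in{\mathcal V}_k,\ Z\in H,\ Y\in T^{1,0}.
\end{equation}

\medskip
{\bf Claim 2:} {\em Every $R(Z,\ov Y)$ commutes with every ${\mathcal N}_k$.}

It suffices to work on $U$. If $Z\in H$, the claim follows from \eqref{w}, since a bivector lies in the second exterior power of its image.

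Let $Z$ be a section of $K$. Then $D_Z$ preserves each ${\mathcal N}_k$. This follows by induction from $D_Z(S_X)=S_{[Z,X]}$ and $D_ZD_X=D_XD_Z+D_{[Z,X]}$. Claim 2 holds for $k=0$ by Lemma \ref{curv}. Assume it for $k$, and let $s\in{\mathcal N}_k$. Differentiating the relation $[R,s]=0$ and using the symmetry in Lemma \ref{curv}, we get
\[
[R(Z,\ov Y),D_Xs]=-[(D_XR)(Z,\ov Y),s]=-[(D_ZR)(X,\ov Y),s]=[R(X,\ov Y),D_Zs]=0 .
\]
This proves Claim 2.

\medskip
{\bf Claim 3:} {\em Each ${\mathcal V}_k$ is $D''$-invariant.}

By Claim 2, $R(X,\ov Y)(s\ov Z)=s\,R(X,\ov Y)\ov Z$ for $s\in{\mathcal N}_k$, so $R$ preserves ${\mathcal V}_k$. So does $R^D$, because $R^D(X,\ov Y)w=R(X,\ov Y)w-S_X\ov S_Yw$ for $w$ of type $(1,0)$. The module ${\mathcal V}_0$ is $D''$-invariant since $D''S=0$. Claim 3 now follows by induction from
\[
D_{\ov Y}D_Xw=D_XD_{\ov Y}w-R^D(X,\ov Y)w-D_{[X,\ov Y]}w .
\]

\medskip
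Let $d$ be the largest dimension of the space of values of ${\mathcal V}_k$ at a point, taken over all points and all $k$. Fix a $k$ for which $d$ is attained, and let $\Omega$ be the nonempty open set where ${\mathcal V}_k$ attains it. Over $\Omega$, the values of ${\mathcal V}_k$ form a subbundle $E$. It is $D'$-invariant by the maximality of $d$, and $D''$-invariant by Claim 3. So the orthogonal projection $\Pi$ onto $E$ is parallel on $\Omega$. It remains to extend $\Pi$ to $M$.

Let ${\mathbb B}$ be a coordinate ball containing a point $q\in\Omega$. Collect the components of all $d$-fold wedge products of generators of ${\mathcal V}_k$ into a vector-valued function $\zeta$ on ${\mathbb B}$. Its zero set is ${\mathbb B}\setminus\Omega$. By Claim 3, it satisfies locally an equation $\ov\partial\zeta=a\zeta$, where $a$ is a smooth matrix of $(0,1)$-forms. On a complex line, a solution of such an equation is locally the product of a smooth invertible matrix and a holomorphic vector \cite{KM}. So $\zeta$ has isolated zeros on each complex line through $q$.

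It follows that the points joined to $q$ by a straight segment inside $\Omega$ are dense in ${\mathbb B}$. Parallel transport of $\Pi(q)$ along all segments from $q$ defines a smooth projection on ${\mathbb B}$ that agrees with $\Pi$ at these points. By continuity it agrees with $\Pi$ on $\Omega\cap{\mathbb B}$ and is parallel on ${\mathbb B}$.

Thus the closure of $\Omega$ is open, hence equal to $M$, and $\Pi$ extends to a parallel projection on $M$. The inclusions $V\subset E\subset K$ hold on $\Omega$ by construction and by \eqref{w}. They hold on $M$ by continuity.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{split}}]
Recall that an orthogonal almost complex structure is integrable if and only if $\nabla_{Jx}J=J\nabla_xJ$ for all real $x$. On a twisted product, both sides vanish for $x\in TF$. For $x\in TB$ the equation says that $f$ is holomorphic. The curvature of $B$ commutes with $J_B$, and that of $F$ commutes with every $f(b)$. So twisted products are Hermitian and G-K\"ahler-like.

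Conversely, let $M$ be compact and G-K\"ahler-like. If $g$ is K\"ahler, take $F$ to be a point. Otherwise, let $E$ be given by Lemma \ref{par}. Each $S_X$ has image in $E$, so $E\oplus\ov E$ is parallel for the Levi-Civita connection. By the de Rham theorem, the universal cover is a Riemannian product $B\times F$ of complete simply connected manifolds, with $TF\otimes{\mathbb C}=E\oplus\ov E$. The complex structure $J$ preserves $TB$ and $TF$.

For $x=X+\ov X$ we have $\nabla_xJ=[S_X+\ov S_X,J]$. Since $S_X\in\Lambda^2E$, this operator kills $TB$. So $J|_{TB}$ comes from a parallel complex structure $J_B$ on $B$. Since $E\subset K$, we have $\nabla_xJ=0$ for $x\in TF$. So $J$ restricts on $\{b\}\times F$ to a parallel complex structure $f(b)$ of $F$.

Each $f(b)$ commutes with the holonomy group of $F$, and so preserves its de Rham factors. In particular, the flat factor has even dimension. On a non-flat irreducible factor $F_i$, the parallel endomorphisms form a real division algebra containing a complex structure, hence isomorphic to ${\mathbb C}$ or to the quaternions. In the first case $f(b)|_{F_i}$ can take only two values, so it is constant, and we absorb $F_i$ into $B$.

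In the second case $F_i$ is hyperk\"ahler, and in particular Ricci-flat. The deck group permutes the non-flat irreducible de Rham factors of the universal cover, so a subgroup of finite index acts cocompactly on $F_i$ by isometries. If $F_i$ were noncompact, it would therefore contain a line. By the Cheeger--Gromoll theorem \cite{CG} it would split off a factor ${\mathbb R}$, contrary to irreducibility. So $F_i$ is compact.

Thus $F$ has the required form. The integrability criterion above shows that $f:B\to{\mathcal Z}(F)$ is holomorphic.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{three}}]
Apply Theorem \ref{split}. Since $f$ is nonconstant, $\dim_{\mathbb C}B\geq1$ and $\dim_{\mathbb R}F\geq4$, and both must be equalities. So $F$ is ${\mathbb R}^4$ or a Ricci-flat K3 surface, and each component of ${\mathcal Z}(F)$ is ${\mathbb P}^1$.

If $\pi_1(M)$ is finite, then $B$ is compact, so $B\cong{\mathbb P}^1$. Fix $q\in F$. Along $B\times\{q\}$, the spaces $T^{0,1}_qF$ defined by $f(b)$ form a subbundle of the trivial bundle with fiber $T_qF\otimes{\mathbb C}$. This subbundle is holomorphic, because $\nabla_{\ov X}\ov Y$ is always of type $(0,1)$. The quotient $Q$ is globally generated, so $\deg Q\geq0$. As a complex vector bundle, the tangent bundle of $B\times_fF$ restricts to $T^{1,0}B\oplus Q$, which has degree at least $2$. Hence $c_1(M)\neq0$ in $H^2(M,{\mathbb R})$.
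\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} L. Borisov, S. Salamon and J. Viaclovsky, \emph{Twistor geometry and warped product orthogonal complex structures.} Duke Math. J. {\bf 156} (2011), 125--166.

\bibitem{Calabi} E. Calabi, \emph{Construction and properties of some 6-dimensional almost complex manifolds.} Trans. Amer. Math. Soc. {\bf 87} (1958), 407--438.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature.} J. Differential Geom. {\bf 6} (1971), 119--128.

\bibitem{Fei} T. Fei, \emph{A construction of non-K\"ahler Calabi-Yau manifolds and new solutions to the Strominger system.} arXiv:1507.00293.

\bibitem{Ferus} D. Ferus, \emph{Totally geodesic foliations.} Math. Ann. {\bf 188} (1970), 313--316.

\bibitem{Gray} A. Gray, \emph{Curvature identities for Hermitian and almost Hermitian manifolds.} Tohoku Math. J. (2) {\bf 28} (1976), 601--612.

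\bibitem{KYZ} G. Khan, B. Yang and F. Zheng, \emph{The set of all orthogonal complex structures on the flat 6-tori.} Adv. Math. {\bf 319} (2017), 451--471.

\bibitem{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibr\'ees complexes.} Arch. Math. {\bf 9} (1958), 102--109.

\bibitem{LS} R. A. Lafuente and J. Stanfield, \emph{Hermitian manifolds with flat Gauduchon connections.} arXiv:2204.08170.

\bibitem{LZ} H. Lin and T. Zheng, \emph{Higher dimensional generalizations of twistor spaces.} arXiv:1609.09438.

\bibitem{WYZ} Q. Wang, S.-T. Yau and F. Zheng, \emph{Orthogonal complex structures on flat tori.} arXiv:2609.08238.

\bibitem{YZ} B. Yang and F. Zheng, \emph{On curvature tensors of Hermitian manifolds.} arXiv:1602.01189.

\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry.} Indiana Univ. Math. J. {\bf 25} (1976), 659--670.

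\bibitem{ZZ} Q. Zhao and F. Zheng, \emph{On Gauduchon K\"ahler-like manifolds.} arXiv:2108.08181.

\bibitem{ZZ2} Q. Zhao and F. Zheng, \emph{Strominger connection and pluriclosed metrics.} J. Reine Angew. Math. {\bf 796} (2023), 245--267. (Theorem number as quoted in \cite{ZZ}.)

\end{thebibliography}
\end{document}
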